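\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\DeclareMathAlphabet{\mathpzc}{OT1}{pzc}{m}{it}
\def\kfield{\mathbf k}
\def\SC{{\mathcal{SC}}}
\def\P{{\mathcal{P}}}
\def\R{{\mathbb R}}
\def\cl{\mathpzc c}
\def\op{\mathpzc o}
\def\vor{\mathrm{vor}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A short proof of the non-formality of the Swiss-cheese operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Livernet's theorem that the Swiss-cheese operad is not formal. A single argument covers every dimension $d\geq 2$ and every field. We also apply the method to Voronov's version of the operad.
\end{abstract}

\maketitle

\section*{Introduction}

Formality asks whether an algebraic structure carried by chains can be recovered from the structure it induces on homology. The notion comes from rational homotopy theory \cite{Sullivan77,DGMS}, where Massey products are the classical obstruction to it. It makes sense for operads as well. The little $d$-discs operad of Boardman and Vogt \cite{BV} is formal over the reals, by work of Tamarkin \cite{Tamarkin03} for $d=2$ and of Kontsevich \cite{Kontse99} and Lambrechts and Voli\'c \cite{LV14} in general. The Swiss-cheese operad $\SC_d$ of Voronov \cite{Voronov99} and Kontsevich \cite{Kontse99} describes actions of algebras over the little $d$-discs on algebras over the little $(d-1)$-discs. It behaves differently: Livernet proved in \cite{Livernet15} that $\SC_d$ is not formal for any $d\geq 2$.

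\medskip

The purpose of this note is to give a shorter proof of that theorem. Let us first recall the existing ones. Livernet builds a Massey operadic product from two hemispheres and identifies it with the Lie bracket. She then checks that the relations obtained survive a change of representatives, and lifts them along a zig-zag of quasi-isomorphisms. The case $d=2$ is treated on its own. For $d\geq 3$ the computation uses symmetrization and reflections, and characteristic $2$ needs a different argument. Willwacher \cite{Willwacher17} gives a second proof, over the reals, which relies on the non-formality of the inclusion of the little $(d-1)$-discs into the little $d$-discs \cite{TurWill}. Idrissi and Vieira \cite{IV24} prove, in characteristic different from $2$, that Voronov's smaller version of the operad is not formal either.

The obstruction we use is Livernet's, and the idea of detecting two hemispheres through the direction between two balls is hers too. The simplification has three sources. First, one formula defines the hemispheres and their equator, in a way that is strictly compatible with composition, so there is nothing to correct or symmetrize. Second, the indeterminacy is disposed of by noting that it misses a pole of the sphere, so we need not know the homology of $\SC_d$. Third, we read the obstruction on a mapping cone which is a functor of the operad, in the spirit of May's matric Massey products \cite{May69}, so no representative has to be changed or lifted. The only tools are the K\"unneth formula, the five lemma and the homology of a sphere.

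The first section fixes notation, and the next two contain the whole proof. The last section is not needed for it. There we apply the same method to Voronov's version, which answers a question of \cite{IV24}, and we make the link with Massey products explicit.

\section{The Swiss-cheese operad}

We fix an integer $d\geq 2$ and a field $\kfield$ of any characteristic.

\subsection{The topological operad}
Let $B^+=\{q\in\R^d \mid \|q\|<1,\ q_d>0\}$. A \emph{semiball} is a set $p+rB^+$ with $p_d=0$ and $r>0$. Balls are always open.

The operad $\SC=\SC_d$ has a closed color $\cl$ and an open color $\op$. Its operations with closed output form the little $d$-discs operad, and will play no role. For $n\geq 1$, a point of $\SC(x_1,\ldots,x_n;\op)$ is an $n$-tuple of pairwise disjoint subsets of $B^+$, the $i$-th one being a ball if $x_i=\cl$ and a semiball if $x_i=\op$. If the $i$-th member of a configuration $\alpha$ is the semiball $p+rB^+$, then $\alpha\circ_i\beta$ is obtained by replacing it with the image of the configuration $\beta$ under $q\mapsto p+rq$. As in \cite{Kontse99,Livernet15}, all the inputs may be closed.

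\subsection{Chains and formality}
We write $C$ for normalized singular chains with coefficients in $\kfield$, and $H$ for homology. The Eilenberg--Zilber shuffle map makes $C(\SC)$ a two-colored dg operad; unnormalized chains give a quasi-isomorphic one. Composing a chain with a point of $\SC$ amounts to pushing it forward along the corresponding continuous map.

A dg operad $\P$ is \emph{formal} if a zig-zag of quasi-isomorphisms of dg operads, of any length, connects it to $H(\P)$ with the zero differential. A topological operad is formal if its chain operad is.

\section{The singular chain complex of the Swiss-cheese operad}\label{S:chains}

\subsection{The direction between two balls}
Let $e=(0,\ldots,0,1)$. For a configuration of two balls with centers $q_1$ and $q_2$, the formula $(q_1-q_2)/\|q_1-q_2\|$ defines a map
$$\pi:\SC(\cl,\cl;\op)\rightarrow S^{d-1}.$$

\begin{lem}\label{L:pole}
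If the second ball lies in a semiball disjoint from the first ball, then $\pi\neq -e$. If the first ball lies in a semiball disjoint from the second, then $\pi\neq e$.
\end{lem}

\begin{proof}
If $\pi=-e$, then $q_1$ lies vertically below $q_2$, at positive height. Hence every semiball containing $q_2$ contains $q_1$. The second statement is symmetric.
\end{proof}

We say that a chain of $S^{d-1}$ \emph{avoids} a point if it is a chain of the complement of that point. This complement is contractible and $d-1>0$, so \emph{a $(d-1)$-cycle which avoids a point is a boundary}.

\subsection{Two hemispheres}
Let $S_{\cl\cl}=S^{d-1}$, and consider its hemispheres and its equator
$$S_{\cl\op}=\{v_d\geq 0\},\qquad S_{\op\cl}=\{v_d\leq 0\},\qquad S_{\op\op}=\{v_d=0\}.$$
Write a vector as $v=v^+-v^-$, where $v^\pm_i=\max(\pm v_i,0)$. Choose any ball $f\in\SC(\cl;\op)$, and put $T_\cl=f$ and $T_\op=B^+$. For colors $x,y$ and $v\in S_{xy}$, set
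$$s_{xy}(v)=\left(\tfrac12 v^++\tfrac14 T_x,\ \tfrac12 v^-+\tfrac14 T_y\right).$$

\begin{lem}\label{L:section}
This formula defines continuous maps $s_{xy}:S_{xy}\rightarrow\SC(x,y;\op)$, and
$$s_{\op y}(v)\circ_1 f=s_{\cl y}(v)\ \text{ on } S_{\op y},\qquad
s_{x\op}(v)\circ_2 f=s_{x\cl}(v)\ \text{ on } S_{x\op},\qquad
\pi s_{\cl\cl}=\mathrm{id}.$$
\end{lem}

\begin{proof}
The points $\frac12v^\pm$ have norm at most $\frac12$ and nonnegative height, and they are at distance $\frac12$ from each other. So the two sets are disjoint and contained in $B^+$. If $x=\op$ then $v_d^+=0$, and if $y=\op$ then $v^-_d=0$, so the open inputs are indeed semiballs. Inserting $f$ replaces $T_\op$ by $T_\cl$, which gives the first two relations. The centers of the two balls of $s_{\cl\cl}(v)$ differ by $\frac12 v$, which gives the third.
\end{proof}

The coordinate hyperplanes triangulate $S^{d-1}$. The sum of the top simplices, coherently oriented, is a cycle $\sigma$ with $[\sigma]\neq 0$. Write $\sigma=\sigma_+-\sigma_-$, with $\sigma_+$ a chain of $S_{\cl\op}$ and $\sigma_-$ a chain of $S_{\op\cl}$. The cycle $\sigma_0=\partial\sigma_+=\partial\sigma_-$ lies in both hemispheres, hence in $S_{\op\op}$. By Lemma \ref{L:section}, the chains
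$$a=(s_{\op\op})_*\sigma_0,\qquad \eta_+=(s_{\cl\op})_*\sigma_+,\qquad \eta_-=(s_{\op\cl})_*\sigma_-$$
satisfy
\begin{equation}\label{E:relations}
\partial a=0,\qquad \partial\eta_+=a\circ_1 f,\qquad \partial\eta_-=a\circ_2 f,\qquad
\pi_*(\eta_+\circ_2 f-\eta_-\circ_1 f)=\sigma.
\end{equation}

\section{Non-formality of the Swiss-cheese operad}\label{S:main}

Let $\P$ be a $\{\cl,\op\}$-colored dg operad and let $U=\P(\cl;\op)$. Consider the chain complexes
$$X=\P(\op,\op;\op)\otimes U\otimes U,\qquad
Y=\big(\P(\cl,\op;\op)\otimes U\big)\oplus\big(\P(\op,\cl;\op)\otimes U\big),\qquad
Z=\P(\cl,\cl;\op),$$
and the chain maps $X\xrightarrow{u}Y\xrightarrow{w}Z$ given by
\begin{align*}
u(b\otimes g\otimes h)&=\big((b\circ_1 g)\otimes h,\ (-1)^{|g||h|}(b\circ_2 h)\otimes g\big),\\
w(b\otimes h,\ b'\otimes g)&=b\circ_2 h-b'\circ_1 g.
\end{align*}
The operad axiom for insertions at two different inputs says that $wu=0$. Let $K$ be the mapping cone of $u$, that is, $K_n=X_{n-1}\oplus Y_n$ with $\partial(\xi,\zeta)=(-\partial\xi,\partial\zeta-u\xi)$. Since $wu=0$, the map $w$ extends to a chain map $K\rightarrow Z$, $(\xi,\zeta)\mapsto w\zeta$. We obtain two subspaces of $H(Z)$:
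$$I(\P)=\mathrm{im}\big(H(Y)\rightarrow H(Z)\big)\ \subset\ J(\P)=\mathrm{im}\big(H(K)\rightarrow H(Z)\big).$$

\begin{prop}\label{P:cone}
If $\P$ is formal, then $I(\P)=J(\P)$.
\end{prop}

\begin{proof}
The construction is functorial in $\P$. A quasi-isomorphism $\P\rightarrow\P'$ induces quasi-isomorphisms on $X$, $Y$ and $Z$ by the K\"unneth formula, hence on $K$ by the five lemma. The induced isomorphism on $H(Z)$ therefore maps $I(\P)$ onto $I(\P')$ and $J(\P)$ onto $J(\P')$. So we may assume that $\P$ has zero differential. Then every $\zeta\in Y$ is a cycle, and $I(\P)=J(\P)$.
\end{proof}

\begin{thm}\label{T:main}
For every $d\geq 2$ and over every field, the Swiss-cheese operad $\SC_d$ is not formal.
\end{thm}

\begin{proof}
Take $\P=C(\SC)$. We show that $\pi_*$ vanishes on $I(\P)$ in degree $d-1$, but not on $J(\P)$. Proposition \ref{P:cone} then concludes.

A $(d-1)$-cycle of $Y$ is a pair of cycles, one in each summand. By Lemma \ref{L:pole}, the map $\pi_*w$ sends the first to a cycle avoiding $-e$ and the second to a cycle avoiding $e$. Both images are boundaries, so $\pi_*$ vanishes on $I(\P)$ in degree $d-1$.

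On the other hand, by Relations (\ref{E:relations}), the pair formed by $\xi=a\otimes f\otimes f$ and $\zeta=(\eta_+\otimes f,\eta_-\otimes f)$ is a $(d-1)$-cycle of $K$, and $\pi_*[w\zeta]=[\sigma]\neq0$.
\end{proof}

\section{Mapping cones and non-formality}

\subsection{A criterion}
The following statement records what was used in the proof of Proposition \ref{P:cone}, and is proved by the same words.

\begin{prop}\label{P:general}
Let $X,Y,Z$ be functors from colored dg operads to chain complexes which preserve quasi-isomorphisms, and let $X\xrightarrow{u}Y\xrightarrow{w}Z$ be natural transformations with $wu=0$. Assume that $Y(\P)$ has zero differential whenever $\P$ has. Define $K$, $I$ and $J$ as in Section \ref{S:main}. If $\P$ is formal, then $I(\P)=J(\P)$.
\end{prop}

\subsection{Voronov's version}
The suboperad $\SC_d^\vor\subset\SC_d$ is obtained by discarding the operations with open output and no open input. In particular it does not contain $f$. Following \cite{IV24}, where the case $d=2$ is credited to Vieira's thesis, we use instead an operation with one closed and one open input. The obstruction found in \cite{IV24} has $2$ closed and $2^{d-1}$ open inputs, and the authors ask whether there is one in lower arity. For $d\geq 3$ the answer is yes.

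\begin{thm}\label{T:vor}
For every $d\geq2$ and over every field, $\SC_d^\vor$ is not formal. There is an obstruction with two closed and two open inputs.
\end{thm}

\begin{proof}
We write $\P(n,m)$ for the operations with $n$ closed inputs, $m$ open inputs and open output. In this proof $\circ_i$ denotes insertion at the $i$-th \emph{open} input, and we write $\circ$ if there is only one. Closed inputs keep their labels under composition. There are three steps.

\medskip
\noindent{\sl i) The functors.}
Define a subcomplex $L\subset\P(0,2)$ as follows. It is everything in positive degrees and zero in negative degrees. In degree $0$ it consists of the cycles whose class has the form $c-c\cdot(21)$, with $c\in H_0(\P(0,2))$. Its homology is $H_n(\P(0,2))$ for $n>0$ and the space of these classes for $n=0$. Hence the functor $L$ preserves quasi-isomorphisms.

For $i=1,2$, let $U_i$ and $M_i$ be copies of $\P(1,1)$ and $\P(1,2)$ whose closed input is labelled $i$. For $g\in U_i$ and an operation $b$ with two open inputs, put
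$$\delta_i(b\otimes g)=b\circ_i g-g\circ b.$$
Here and in the formula for $u$ below, the Koszul signs due to permuting the factors are understood. Set
$$X=L\otimes U_1\otimes U_2,\qquad
Y=(M_1\otimes U_2)\oplus(M_2\otimes U_1)\oplus(\P(2,1)\otimes L),\qquad Z=\P(2,2),$$
$$u(b\otimes g\otimes h)=\big(\delta_1(b\otimes g)\otimes h,\ \delta_2(b\otimes h)\otimes g,\ (g\circ h-h\circ g)\otimes b\big).$$
Let $w$ be $\delta_2$ on the first summand of $Y$, $-\delta_1$ on the second, and $\circ$ on the third. The operad axioms give
$$\delta_2(\delta_1(b\otimes g)\otimes h)-\delta_1(\delta_2(b\otimes h)\otimes g)=(h\circ g-g\circ h)\circ b,$$
so $wu=0$ and Proposition \ref{P:general} applies. From now on $\P=C(\SC_d^\vor)$, and $\pi$ is defined on configurations with two balls by ignoring the semiballs.

\medskip
\noindent{\sl ii) The map $\pi_*$ vanishes on $I(\P)$ in degree $d-1$.}
On the first two summands of $Y$, the map $w$ is made of four composition maps. Each of them puts one ball inside a semiball disjoint from the other ball. By Lemma \ref{L:pole}, each of them, followed by $\pi_*$, sends $(d-1)$-cycles to boundaries.

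For the third summand, note that inserting a configuration of semiballs does not move the balls. Thus $\pi_*(\gamma\circ b)=\varepsilon(b)\,\pi_*\gamma$ for $\gamma\in\P(2,1)$ and $b\in\P(0,2)$, where $\varepsilon$ is the augmentation. Since $\varepsilon$ vanishes on $L$,
\begin{equation}\label{E:L}
\pi_*(\gamma\circ b)=0\quad\text{for } b\in L.
\end{equation}

\medskip
\noindent{\sl iii) It does not vanish on $J(\P)$ in degree $d-1$.}
The cycle $a$ of Section \ref{S:chains} belongs to $L$. Indeed, it has positive degree if $d>2$, and if $d=2$ it is the difference of two configurations exchanged by $(21)$. Let $g\in U_1$ and $h\in U_2$ both be the configuration formed by the semiball $\frac12B^+$ and the ball of center $\frac34e$ and radius $\frac18$.

For $i=1,2$, the maps $v\mapsto s_{\op\op}(v)\circ_i g$ and $v\mapsto g\circ s_{\op\op}(v)$ are homotopic. To see this, start from the first one, raise the ball vertically until its center has height $\frac34$, and then interpolate all centers and radii linearly. During the interpolation the ball stays above height $\frac58$ and the semiballs stay below height $\frac14$. The semiballs remain disjoint because the direction between their centers is constantly $v$. Hence there are chains $\theta_i\in M_i$ with
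$$\partial\theta_1=\delta_1(a\otimes g),\qquad \partial\theta_2=\delta_2(a\otimes h).$$
The configurations $g\circ h$ and $h\circ g$ differ by the exchange of the two balls. As $d\geq2$, we can shrink the balls and move them around each other, so there is a path $\gamma$ with $\partial\gamma=g\circ h-h\circ g$.

The pair formed by $\xi=a\otimes g\otimes h$ and $\zeta=(\theta_1\otimes h,\theta_2\otimes g,\gamma\otimes a)$ is then a $(d-1)$-cycle of $K$. By (\ref{E:L}), $\pi_*w\zeta=\tau_+-\tau_-$, where
$$\tau_+=\pi_*(\theta_1\circ_2h+g\circ\theta_2),\qquad \tau_-=\pi_*(h\circ\theta_1+\theta_2\circ_1g).$$
By Lemma \ref{L:pole}, the chain $\tau_\pm$ avoids $\mp e$. The centers of the two balls of $(s_{\op\op}(v)\circ_1g)\circ_2h$ differ by $\frac12v$. Using that $w\zeta$ is a cycle, and (\ref{E:L}) again, we get
$$\partial\tau_-=\partial\tau_+=\pi_*\big((a\circ_1g)\circ_2h-(g\circ h)\circ a\big)=\sigma_0.$$
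So $\tau_\pm-\sigma_\pm$ is a $(d-1)$-cycle avoiding $\mp e$, hence a boundary. It follows that $\pi_*[w\zeta]=[\sigma]\neq0$, and $I(\P)\neq J(\P)$.
\end{proof}

\subsection{Conclusion}
Let us return to $\SC_d$ and Section \ref{S:main}. By (\ref{E:relations}), the class of $\eta_+\circ_2f-\eta_-\circ_1f$ belongs to the Massey operadic product $\langle[a],[f],[f]\rangle_{II}$ defined in \cite[Section 5]{Livernet15}. The indeterminacy of this product is contained in $I(C(\SC))$. The proof of Theorem \ref{T:main} therefore also recovers Livernet's statement that the product does not contain $0$, and does so for all $d\geq2$ and in every characteristic. Finally, that proof never permutes the inputs of an operation, so $C(\SC_d)$ is not formal even as a colored operad without symmetric group actions.

\end{document}
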